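\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\del}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hyp}[theorem]{Hypothesis}

\begin{document}
\title{The range of speeds of non-monotone fronts in unidirectional lattice differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hoffman and Kennedy showed that fronts of a monostable unidirectional lattice equation persist for some distance below the critical speed for monotone fronts. They asked when fronts persist down to the speed $b$ at which the limiting equilibrium of the profile equation loses stability, and suggested that the set of front speeds may be connected. For monotone nearest-neighbor coupling we prove, under two sign conditions, that this set is a ray and that every overshoot of the front shrinks as the speed grows. We prove that fronts exist at all speeds above $b$ for a class of nonlinearities whose slope is greatest at zero. For the clock model $u_p'=-u_p+2u_{p-1}-u_{p-1}^2$, which lies outside that class, we prove that a front of speed $c>0$ exists if and only if $c\ge 3\sqrt3/\pi$. We also remove a smoothness assumption from the persistence theorem, and give an example with a disconnected set of speeds.
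\end{abstract}

\section{Introduction}

Fix a unit vector $\zeta\in\R^D$ and offsets $n_1,\ldots,n_N\in\Z^D$ such that $\kappa_i:=\zeta\cdot n_i>0$ for every $i$. We consider the unidirectional lattice equation
\[
u_p'=g(u_p,u_{p-n_1},\ldots,u_{p-n_N}),\qquad p\in\Z^D.
\]
A traveling wave $u_p(t)=\phi(\zeta\cdot p-ct)$ of speed $c>0$ corresponds to a solution of the delay equation
\begin{equation}\label{wpe}
c\phi'(x)=-g(\phi(x),\phi(x-\kappa_1),\ldots,\phi(x-\kappa_N)).
\end{equation}
We call $\phi$ a \emph{front} if $\phi(-\infty)=1$ and $\phi(\infty)=0$. Fronts may change sign. Our aim is to determine the speeds at which they exist.

Write $s=(s_0,\ldots,s_N)$, $\del_i=\del/\del s_i$ and ${\bf a}=(a,\ldots,a)$. Condition (G1) below is the standing assumption of Hoffman and Kennedy \cite{HK}, and it is in force throughout. Conditions (H1) and (H2) are used only where stated.

\begin{hyp}
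The function $g$ is locally Lipschitz, and is $C^1$ near ${\bf 0}$ and ${\bf 1}$.
\begin{itemize}
\item {\bf (G1)} On $[0,1]$, the function $a\mapsto g({\bf a})$ vanishes exactly at the endpoints. At ${\bf 0}$ and ${\bf 1}$ we have $\del_0g<0\le\del_ig$ for $i\ge1$, and $\sum_i\del_ig({\bf 1})<0<\sum_i\del_ig({\bf 0})$. For some $\beta$ with $\beta_0<0<\beta_1,\ldots,\beta_N$ and $\sum_i\beta_i>0$, we have $0<g(s)<\beta\cdot s$ whenever $0<s_0<s_i<1$ for all $i\ge1$.
\item {\bf (H1)} $N=1$, $\kappa_1=1$, $g$ is $C^1$, and:
\begin{itemize}
\item {\bf (H1.1)} $\del_1g>0$ on $(-\infty,1)^2$;
\item {\bf (H1.2)} $g(s_0,s_1)<0$ if $s_0\ge1$ and $s_1<s_0$;
\item {\bf (H1.3)} for some $\ell\in[-\infty,0)$, $g(a,a)<0$ if $\ell<a<0$ and $g(a,a)\ge0$ if $a\le\ell$.
\end{itemize}
\item {\bf (H2)} $g(s)=-s_0+\sum_{i=1}^Nw_if(s_i)$, where $w_i>0$, $\sum w_i=1$ and $\max\kappa_i\le\frac65\min\kappa_i$. For some $\ell\in[-\infty,0)$,
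\[
f(u)<u\ \text{ on }(\ell,0),\qquad 0\le f'\le f'(0)\ \text{ a.e. on }(\ell,1).
\]
If $\ell$ is finite, then $f(\ell)=\ell$ and $\int_\ell^1(f(u)-u)\,du\le0$.
\end{itemize}
\end{hyp}

The characteristic function of \eqref{wpe} at $0$ is
\[
c\lambda+\del_0g({\bf 0})+\sum_{i=1}^N\del_ig({\bf 0})e^{-\kappa_i\lambda}.
\]
Let $b$ be the infimum of those $\bar c>0$ such that all of its zeros have negative real part whenever $c>\bar c$. Let $\U$ be the set of $c>0$ for which there is a front that decreases near $-\infty$, and $\M$ the set for which there is a strictly decreasing front. (In \cite{HK} both sets are cut off at $b$.) Put
\[
c_f=\inf\{\bar c\ge b:(\bar c,\infty)\subset\U\},\qquad
c_m=\inf\{\bar c\ge b:(\bar c,\infty)\subset\M\}.
\]
The main theorem of \cite{HK} shows that initially decreasing fronts are unique up to translation, gives variational bounds for $c_m$, and shows that $0<b<c_m\in\M$. When $g$ is $C^1$ everywhere, it also gives openness of $\U$ and the inequality $c_f<c_m$. It does not estimate $c_m-c_f$, or decide whether $\U$ has other components. Our main result is the following.

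\begin{theorem}[The set of front speeds]\label{main}
Assume (G1).
\begin{enumerate}
\item $\U\cap(b,\infty)$ is open, and $c_f<c_m$.
\item If (H1) holds, then every front is initially decreasing, $\M=[c_m,\infty)$, and
\[
\U=(c_f,\infty)\qquad\text{or}\qquad\U=[b,\infty).
\]
If $c\in\U$ and $\tilde c>c$, the front of speed $\tilde c$ has at most as many local extrema as the front of speed $c$, and for each $j$ its $j$th extreme value is strictly smaller in modulus.
\item If (H2) holds, then $c_f=b$.
\item For the clock model
\begin{equation}\label{clock}
u_p'=-u_p+2u_{p-1}-u_{p-1}^2,\qquad p\in\Z,
\end{equation}
a front of speed $c>0$ exists if and only if $c\ge b=3\sqrt3/\pi$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part 1 confirms the expectation in \cite{HK} that global smoothness is unnecessary. Parts 3 and 4 answer the request made there for conditions under which $c_f=b$. Equation \eqref{clock}, which comes from kinetic theory \cite{vZ}, is the motivating example of \cite{HK}. For it $c_m=4.311\ldots$ and $b=1.653\ldots$. The restriction on the delays in (H2) is vacuous when $N=1$. We do not claim that the constant $\frac65$ is optimal, and part 3 says nothing about $c\le b$.
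\end{remark}

Monotone coupling alone does not make $\U$ a ray.

\begin{theorem}\label{main2}
There is a $C^\infty$ function $g:\R^2\to\R$ satisfying (G1), (H1.1) and (H1.2) for which $\U\cap(b,\infty)$ is disconnected.
\end{theorem}

\subsection{Related work and examples}

For order-preserving equations it is known that the speeds of monotone fronts form a ray \cite{W,LZ}, so the assertion about $\M$ in part 2 is not new. Later work on non-monotone waves, such as \cite{FT,FWZ}, concerns positive profiles that may oscillate about the positive state. The fronts studied here overshoot the unstable state and are slower than every monotone front. The closest results known to us are those of Hsu, Lin and Shen \cite{HLS} and of Peletier and Rodr\'iguez \cite{PR}, which treat particular piecewise linear equations.

The proof of part 2 adapts the trajectory crossing method of Kaplan and Yorke \cite{KY} to solutions with different delays. Nesting of the planar projections of periodic orbits is proved for a fixed delay by Mallet-Paret and Sell \cite{MS}, and for varying delay by L\'opez-Nieto \cite{LN}. We need an ordered version for unstable manifolds.

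The proof of part 3 uses the classical frequency-domain method of Popov and Yakubovich; see \cite{LPS}. Guidotti and Merino \cite{GM} apply Popov's criterion up to a Hopf threshold in a heat equation, and Anikushin and Romanov \cite{AR} give frequency conditions for convergence in delay equations with several equilibria. Our contribution is to verify a frequency inequality at every $c>b$, and to identify the limit of the profile.

{\flushleft\bf Saturating nonlinearities}

The function $f(u)=\min(2u,1)$ satisfies (H2) with $\ell=-\infty$, and part 3 recovers the range of speeds found in \cite{PR}. Given (G1), every odd $f$ that is concave and nondecreasing on $[0,1]$ satisfies (H2) with $\ell=-1$. Examples are the neural network nonlinearities $\tanh(\gamma u)/\tanh\gamma$. With any of these functions, part 3 also applies to
\[
u_{i,j}'=-u_{i,j}+w_1f(u_{i-1,j})+w_2f(u_{i,j-1})
\]
in all directions with $\zeta_1,\zeta_2>0$ and $\frac56\le\zeta_1/\zeta_2\le\frac65$.

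{\flushleft\bf The clock model}

Equation \eqref{clock} satisfies (H1) with $\ell=-\infty$. It fails (H2), since the slope of $2u-u^2$ exceeds $2$ for $u<0$. Part 4 asserts convergence up to and including a Hopf point. In this respect it resembles Wright's conjecture \cite{Wr}, proved with computer assistance by van den Berg and Jaquette \cite{BJ}. As in that work, we combine amplitude and period bounds with a Fourier argument, but here the estimates can be checked by hand.

\section{The unstable manifold at $1$ and the openness of $\U$}

For a function $\psi$, let $\psi_x$ denote the segment $\psi(x+\cdot)$ on $[-\max\kappa_i,0]$, with the sup norm. We use three facts from Sections 2 and 3 of \cite{HK}; see also \cite[Chapter 10]{HL}.
\begin{itemize}
\item[(F1)] For each $c>0$, exactly two nonconstant solutions of \eqref{wpe}, up to translation, tend to $1$ at $-\infty$. One does so from below and one from above. Both are tangent to the eigenfunction of the unique positive characteristic root $\lambda$ at $1$, so $\phi'/(\phi-1)\to\lambda$ as $x\to-\infty$.
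\item[(F2)] The lower solution has negative derivative as long as it stays in $(0,1)$.
\item[(F3)] If $c_0>b$, there are $\delta,C,\gamma>0$ such that every solution with $|c-c_0|<\delta$ and $\|\psi_0\|<\delta$ satisfies $\|\psi_x\|\le Ce^{-\gamma x}\|\psi_0\|$ for $x\ge0$.
\end{itemize}
There is no equilibrium in $(0,1)$, so the lower solution reaches $\frac12$. We denote by $\phi_c$ the translate that first does so at $x=0$. Then $c\in\U$ exactly when $\phi_c(\infty)=0$.

\begin{lemma}\label{cont}
If $c_n\to c>0$, then $\phi_{c_n}\to\phi_c$ uniformly on every interval $(-\infty,x_0]$ on which $\phi_c$ exists. If also $c\in\U\cap(b,\infty)$, then $c_n\in\U$ for large $n$ and the convergence is uniform on $\R$.
\end{lemma}

\begin{proof}
On $(-\infty,0]$ the $\phi_{c_n}$ are decreasing and equicontinuous, with values in $[\frac12,1]$. A locally uniform limit $\psi$ of a subsequence is a nonincreasing solution of speed $c$ with $\psi(0)=\frac12$. Its limit at $-\infty$ is an equilibrium, and hence is $1$. By (F1) and (F2), $\psi=\phi_c$. Monotonicity makes the convergence uniform on $(-\infty,0]$, and continuous dependence extends it to $(-\infty,x_0]$. For the second assertion, choose $x_0$ so that the segment of $\phi_c$ at $x_0$ is as small as desired, and apply (F3).
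\end{proof}

Since $c_m\in\U\cap(b,\infty)$, this proves part 1 of Theorem \ref{main}.

\section{$\U$ is a ray}

Assume (H1). Put $\tau=1/c$ and $y(t)=\phi_c(ct)$, so that
\[
y'(t)=-g(y(t),y(t-\tau)).
\]
By (H1.2), $y'>0$ whenever $y$ is at least $1$ and exceeds all its earlier values. Hence the upper solution in (F1) increases forever, and every front is initially decreasing. For the same reason $y$ increases forever if it returns to $1$. We consider $y$ on the maximal interval on which it exists and is less than $1$.

Let $p=y'$ and $g_i(t)=\del_ig(y(t),y(t-\tau))$. Then
\begin{equation}\label{var}
p'(t)=-g_0(t)p(t)-g_1(t)p(t-\tau),
\end{equation}
and $h=p\exp\int g_0$ satisfies
\begin{equation}\label{h}
h'(t)=-Q(t)h(t-\tau),\qquad Q(t)=g_1(t)\exp\int_{t-\tau}^tg_0>0 .
\end{equation}
If $h(t_*)=0$ and $h$ has one strict sign on $[t_*-\tau,t_*)$, then on $(t_*,t_*+\tau]$ it has the other sign and $|h|$ increases. Since $p<0$ initially, the zeros of $p$ form a sequence $t_1<t_2<\cdots$, possibly finite or empty, with $t_{j+1}>t_j+\tau$. These \emph{turning points} are alternately minima and maxima. They divide $y$ into strictly monotone pieces $L_1,L_2,\ldots$, which we call \emph{laps}.

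Write $e_j=y(t_j)$. At a minimum, $y(t_j-\tau)>e_j$ and $g(e_j,y(t_j-\tau))=0$, so $g(e_j,e_j)<0$. Likewise $g(e_j,e_j)>0$ at a maximum. Now $g(a,a)>0$ on $(0,1)$, and each maximum lies above the preceding minimum. So (H1.3) gives
\begin{equation}\label{signs}
e_j\in(\ell,0)\ \text{ for odd }j,\qquad e_j\in(0,1)\ \text{ for even }j.
\end{equation}

The \emph{range} of a lap is the open interval between its initial and terminal levels. Its \emph{speed} $v(u)$ is the value of $|y'|$ at level $u$. Let $L$ and $\tilde L$ be laps with the same direction, belonging to $y$ and to the corresponding solution $\tilde y$ with delay $\tilde\tau$. We write $\tilde L\prec L$ if:
\begin{itemize}
\item the range of $\tilde L$ lies in the range of $L$, and $\tilde v<v$ on it;
\item if $\tilde L$ ends at a turning point, then $L$ ends at a turning point strictly farther from $0$.
\end{itemize}

\begin{lemma}\label{cross}
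Let $\tilde\tau\le\tau$, and suppose that $L$ ends at a turning point or converges to $0$. Then $\tilde L\prec L$ in each of the following cases:
\begin{itemize}
\item[(a)] both are first laps, and $\tilde\tau<\tau$;
\item[(b)] $L$ is a first lap and $\tilde L$ is not;
\item[(c)] they have predecessors, and these satisfy $\tilde L^-\prec L^-$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that $\tilde v<v$ on the intersection of the ranges.

In case (a), let $T$ and $\tilde T$ be the inverse functions of the two laps and put $E=T-\tilde T$. Then $v(u)\le\tilde v(u)$ is equivalent to $E'(u)\le0$. Suppose this holds at $u_0$. By (H1.1),
\[
Y:=y(T(u_0)-\tau)\le\tilde y(\tilde T(u_0)-\tilde\tau),
\]
and so $E(Y)\le E(u_0)-(\tau-\tilde\tau)$. A minimizer $u_1$ of $E$ on $[u_0,Y]$ therefore satisfies $u_1>u_0$ and $E'(u_1)\le0$. Repeating the step gives an increasing sequence with
\[
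E(u_n)\le E(u_0)-n(\tau-\tilde\tau),\qquad T(u_n)\ge T(u_0)-n\tau.
\]
Hence $u_n\to1$ and $\tilde T(u_n)\ge(\tilde\tau/\tau)T(u_n)-C$. As $T(u_n)\to-\infty$, we get $\limsup\tilde T(u_n)/T(u_n)<1$. By (F1), however, this ratio tends to $\lambda/\tilde\lambda$, where $\lambda$ is the positive root of $\lambda+\del_0g({\bf 1})+\del_1g({\bf 1})e^{-\lambda\tau}$ and $\tilde\lambda$ is the root for $\tilde\tau$. Since $\del_1g({\bf 1})\ge0$, we have $\lambda\ge\tilde\lambda$, a contradiction.

In cases (b) and (c) we treat increasing laps; for decreasing laps, reverse the signs. By \eqref{signs} and the hypotheses, the initial level $\tilde e$ of $\tilde L$ lies in the range of $L$. Thus $\tilde v<v$ near $\tilde e$. Suppose that $u$ is the first level in the common range at which the speeds agree, and translate so that both laps reach $u$ at time $0$. By (H1.1), $y(-\tau)=\tilde y(-\tilde\tau)=:Y$. The time $-\tilde\tau$ belongs to $\tilde L$ or $\tilde L^-$, so $Y\ge\tilde e$.

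Suppose that $-\tau$ belongs to $L$, its initial point included. Then $L$ passes from $Y$ to $u$ in time $\tau$. The slower lap $\tilde L$ makes the same passage within $[-\tilde\tau,0]$, which is impossible. Otherwise $-\tau$ is interior to $L^-$, and we are in case (c). Then $y'(-\tau)<\tilde y'(-\tilde\tau)$, either because $\tilde y'(-\tilde\tau)\ge0$ or because $\tilde L^-\prec L^-$. Equation \eqref{var} gives $y''(0)>\tilde y''(0)$. Since $dv/du=y''/y'$, it follows that $v<\tilde v$ just below $u$, contrary to the choice of $u$.

In all three cases $v$ tends to $0$ at the terminal level of $L$, so $\tilde L$ cannot pass that level. If $\tilde L$ ends at a turning point, then by \eqref{signs} $L$ passes $0$, and so it too ends at a turning point. If the two turning levels were equal, (H1.1) would make the delayed values equal. The laps would then make the same passage in times $\tau$ and $\tilde\tau\le\tau$, contradicting $\tilde v<v$.
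\end{proof}

Taking $\tilde y=y$ and using (b) and (c), we find that $y$ spirals inward:
\begin{equation}\label{spiral}
L_{j+2}\prec L_j\quad\text{whenever $L_{j+2}$ exists.}
\end{equation}

We next use Myshkis's criterion \cite{GL}: if $\liminf_{t\to\infty}\tau Q(t)>1/e$, then every solution of \eqref{h} has arbitrarily large zeros.

\begin{proposition}\label{below}
There is no front with $c<b$ and $c$ sufficiently close to $b$.
\end{proposition}

\begin{proof}
Let $a=-\del_0g({\bf 0})$ and $k=\del_1g({\bf 0})>a$. By the standard analysis of $\lambda=a-ke^{-\lambda\tau}$ \cite{HL},
\[
1/b=\arccos(a/k)/\sqrt{k^2-a^2},
\]
and for $\tau$ slightly above $1/b$ there is a root $\lambda=\mu+i\nu$ with $\mu>0$ and $0<\nu\tau<\pi$. For such $\tau$ we also have $a\tau<1<k\tau$.

Suppose that $y$ is a front. Then $p\to0$ and $\tau Q\to k\tau e^{-a\tau}>1/e$, so there are infinitely many turning points. Define
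\[
\Pi(t)=p(t)-k\int_{t-\tau}^te^{\lambda(t-\tau-s)}p(s)\,ds.
\]
By \eqref{var}, $\Pi'=\lambda\Pi+o(\|p_t\|)$ as $t\to\infty$. Also, $\Im\Pi(t)$ is the integral of $p$ against a weight that is positive on $(t-\tau,t]$.

Put $s_j=t_j+\tau$. On $[t_j,s_j]$ the function $p$ has one sign and $|h|$ increases. Thus $|p(s)|\le C|p(s')|$ for $t_j\le s\le s'\le s_j$, where constants are independent of $j$. It follows that $\int_{t_j}^{s_j}|p|\le C|\Im\Pi(s_j)|$, and then that $0<\|p_{s_j}\|\le C|\Pi(s_j)|$. Gronwall's inequality now gives, as $j\to\infty$,
\[
\Pi(s_j+t)=\Pi(s_j)(e^{\lambda t}+o(1))\quad\text{uniformly for }0\le t\le\tau+2\pi/\nu.
\]
For large $j$, therefore, $\Im\Pi$ changes sign on $[s_j,s_j+2\pi/\nu]$, which forces $t_{j+1}\le s_j+2\pi/\nu$. The displayed formula then applies at $s_{j+1}$, and gives $|\Pi(s_{j+1})|>|\Pi(s_j)|$. This contradicts $p\to0$.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{main}]
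Let $y$ be a front and let $\tilde\tau<\tau$. By (a), (c) and induction, $L_j$ exists and $\tilde L_j\prec L_j$ whenever $\tilde L_j$ exists. This gives the assertion about extrema. If $\tilde y$ has infinitely many laps, it tends to $0$ because $y$ does. Otherwise its last lap converges to an equilibrium in $(\ell,1)$, which must be $0$. Thus $\U$ and $\M$ are rays. Proposition \ref{below} shows that $\U\subset[b,\infty)$, and part 1 shows that $c_f\notin\U$ if $c_f>b$.
\end{proof}

\section{Existence of fronts when $c>b$}

Assume (H2). After rescaling $x$ and $c$ we may suppose that $\max\kappa_i=1$, so $\frac56\le\kappa_i\le1$. Put $k=f'(0)>1$, $a=1/c$, $\bar\kappa=\sum w_i\kappa_i$, and
\[
C(\xi)=\sum w_i\cos\kappa_i\xi,\qquad S(\xi)=\sum w_i\sin\kappa_i\xi,\qquad
G(\xi)=\frac{a(C(\xi)-iS(\xi))}{a-i\xi}.
\]

\begin{lemma}\label{freq}
For each $c>b$ there are $\eta,\varepsilon>0$ such that
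\begin{equation}\label{fi}
1-k\Re G(\xi)+\eta\,\xi^{-1}\Im G(\xi)\ge\varepsilon\qquad(\xi\ne0).
\end{equation}
Moreover $c>\bar\kappa$.
\end{lemma}

\begin{proof}
The function $C$ decreases from $1$ to its first zero $\nu_*\le3\pi/5$. Choose $\nu_0\in(0,\nu_*)$ with $C(\nu_0)=1/k$, and set $c(\nu)=S(\nu)/(\nu C(\nu))$. At speed $c(\nu_0)$ the number $i\nu_0$ is a characteristic root, so $c(\nu_0)\le b$. Since $c(\nu)\to\infty$ as $\nu\uparrow\nu_*$, we have $c=c(\nu)$ for some $\nu\in(\nu_0,\nu_*)$. Let $K=1/C(\nu)>k$ and $B=aK=\nu/S(\nu)$. For $\eta_1>0$ to be chosen, define
\[
H=a^2+\xi^2-B(aC+\xi S)+\eta_1(C-aS/\xi).
\]
With $\eta=k\eta_1/B$, the left side of \eqref{fi} equals
\[
1-\frac kK+\frac kK\,\frac{H}{a^2+\xi^2}.
\]
It suffices to make $H\ge0$. We regard $H$ as a function of $s=\xi^2$. It vanishes at $s=\nu^2$ for every $\eta_1$. We shall choose $\eta_1$ to make this zero double, and then use convexity.

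Let $j(s)=\sin\sqrt s/\sqrt s$. Its alternating Taylor series and the values at $s=8$ give
\begin{equation}\label{j}
j>\tfrac1{10},\qquad\tfrac1{20}<-j'\le\tfrac16,\qquad0<j''\le\tfrac1{60}\qquad\text{on }[0,8].
\end{equation}
Write $j_i=j(\kappa_i^2\nu^2)$ and $\theta=5\nu/6$. Since the cotangent decreases on $(0,\pi)$,
\begin{equation}\label{a}
a=\frac{\nu C(\nu)}{S(\nu)}\le\tfrac65\theta\cot\theta\le\tfrac65\Big(1-\frac{\theta^2}3\Big)\le\tfrac65\Big(1-\frac{\nu^2}6\Big)\le\tfrac65j_i\le\tfrac65.
\end{equation}
Also $\sin(\kappa_i\nu)/\nu\ge\sin(3\pi/5)/(3\pi/5)>\frac12$, so $B<2$. With $j$ and its derivatives evaluated at $\kappa_i^2s$, we compute
\begin{align*}
H_s&=1-\sum w_i\Big[\tfrac12B\kappa_i\big((1-a\kappa_i)j+\cos\kappa_i\xi\big)+\eta_1\kappa_i^2\big(\tfrac12j+a\kappa_ij'\big)\Big],\\
H_{ss}&=\sum w_i\Big[\tfrac12B\kappa_i^3\big(\tfrac12j-(1-a\kappa_i)j'\big)+\eta_1\kappa_i^4\big(-\tfrac12j'-a\kappa_ij''\big)\Big].
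\end{align*}
By \eqref{j} and \eqref{a}, $H_{ss}>0$ on $[0,8]$.

We have $B\sum w_i\kappa_ij_i=1$ and $BC(\nu)=a$. Hence $\hat\kappa:=B\sum w_i\kappa_i^2j_i$ lies in $[\frac56,1]$, and
\[
H_s(\nu^2)=\Big[\frac12+\frac B2\sum w_i(\hat\kappa-\kappa_i)\cos\kappa_i\nu\Big]-\eta_1\Delta,
\]
where, by \eqref{j} and \eqref{a},
\[
\Delta\ge\big(\tfrac12-\tfrac15\big)\sum w_i\kappa_i^2j_i=\frac{3\hat\kappa}{10B}\ge\frac18.
\]
The bracket lies in $[\frac13,\frac23]$. So some $\eta_1\in(0,\frac{16}3]$ gives $H_s(\nu^2)=0$, and then $H\ge0$ on $[0,8]$.

For $s\ge8$ we have $B^2+\eta_1^2/s<8$. The numbers $aC+\xi S$ and $\xi C-aS$ are the real and imaginary parts of $(a+i\xi)(C-iS)$. By Cauchy--Schwarz,
\[
H\ge a^2+s-\sqrt{B^2+\eta_1^2/s}\,\sqrt{a^2+s}>0 .
\]
This proves \eqref{fi}. Letting $\xi\to0$ gives $1-k+\eta(c-\bar\kappa)>0$, so $c>\bar\kappa$.
\end{proof}

\begin{proposition}\label{conv}
If $c>b$ and $\phi_c$ is bounded with $\ell\le\phi_c\le1$, then $\phi_c$ is a front and $\ell<\phi_c<1$.
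\end{proposition}

\begin{proof}
Write $\phi=\phi_c$ and $F=f\circ\phi$. Boundedness gives $\phi=\mathcal G*F$, where
\[
\mathcal G(x)=a\sum w_ie^{a(x-\kappa_i)}{\bf 1}_{\{x<\kappa_i\}}
\]
is a probability density with Fourier transform $G$. The kernel $\mathcal K(x)={\bf 1}_{\{x>0\}}-\int_{-\infty}^x\mathcal G$ decays exponentially and has transform $(1-G)/(i\xi)$. The function $F$ is Lipschitz, and
\[
\phi'=\mathcal G*F',\qquad F-\phi=\mathcal K*F'.
\]
By Plancherel's theorem and \eqref{fi}, every real $P\in L^2$ satisfies
\begin{equation}\label{iqc}
\varepsilon\int P^2\le\int P\,(P-k\,\mathcal G*P)-\eta\int(\mathcal K*P)(\mathcal G*P).
\end{equation}
Take $P=F'{\bf 1}_{[-T,T]}$. Then $\mathcal G*P$ and $\mathcal K*P$ differ from the corresponding truncations of $\phi'$ and $F-\phi$ by functions bounded in $L^1\cap L^\infty$, uniformly in $T$. The slope condition in (H2) gives $F'(F'-k\phi')\le0$ almost everywhere. Therefore
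\[
\varepsilon\int_{-T}^TF'^2\le\eta\int_{\phi(T)}^{\phi(-T)}(f(u)-u)\,du+O(1)=O(1).
\]
So $F'$ and $\phi'$ belong to $L^2$. As $\phi'$ is Lipschitz, it tends to $0$, and \eqref{wpe} gives $f(\phi)-\phi\to0$. Hence $\phi(\infty)$ exists and is $\ell$, $0$ or $1$. Now take $P=F'$ in \eqref{iqc}:
\[
0<\varepsilon\int F'^2\le\eta\int_{\phi(\infty)}^1(f(u)-u)\,du.
\]
This excludes $1$ and $\ell$, so $\phi$ is a front.

Since $F\le1$, we have $c\phi'\ge\phi-1$. If $\phi$ ever equalled $1$, it would therefore stay there. The same reasoning applies at a finite $\ell$.
\end{proof}

The next estimate uses the form of $g$ but not the slope condition. We shall use it again in Section \ref{example}.

\begin{lemma}\label{over}
Let $c>\bar\kappa$ and let $\phi$ solve \eqref{wpe} with $\phi(z)=0$. Suppose that $f(\phi)\le A$ on $[z-1,z]$ and $f(\phi)\le\phi\le0$ on $[z,x_1]$. Then
\[
|\phi|\le\frac{Ac(e^{1/c}-1)}{c-\bar\kappa}\quad\text{on }[z,x_1].
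\]
The same bound holds if $f(\phi)\ge-A$ on $[z-1,z]$ and $f(\phi)\ge\phi\ge0$ on $[z,x_1]$.
\end{lemma}

\begin{proof}
We treat the first case. From $c\phi'\ge\phi-A$ we get $|\phi|\le A(e^{1/c}-1)$ up to time $z+1$. Suppose that the maximum $\Lambda$ of $|\phi|$ on $[z,x_1]$ occurs at $x_2>z+1$. The function
\[
J(x)=c\phi(x)-\sum w_i\int_{x-\kappa_i}^x\phi
\]
satisfies $J'(x)=\sum w_i(\phi-f(\phi))(x-\kappa_i)\ge0$ on $[z+1,x_2]$. Hence $c\phi(z+1)\le J(z+1)\le J(x_2)\le-(c-\bar\kappa)\Lambda$.
\end{proof}

\begin{proof}[Proof of part 3 of Theorem \ref{main}]
Let $\mathcal S$ be the set of $c>b$ for which $\phi_c$ is a front with values in $(\ell,1)$. It contains $c_m$, and it is open by Lemma \ref{cont}. Suppose that $c_n\in\mathcal S$ and $c_n\to c>b$. Since $c>\bar\kappa$, Lemma \ref{over} with $A=1$ bounds the $\phi_{c_n}$ uniformly. By Lemma \ref{cont}, $\phi_c$ is then globally defined and bounded, with $\ell\le\phi_c\le1$. Proposition \ref{conv} gives $c\in\mathcal S$. Thus $\mathcal S=(b,\infty)$.
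\end{proof}

\section{The clock model at $c=b$}

By part 2, part 4 follows once we show that $b\in\U$. Throughout this section, $y(t)=\phi_b(bt)$ solves
\begin{equation}\label{y}
y'(t)=y(t)-f(y(t-\tau)),\qquad f(u)=2u-u^2,\qquad\tau=\frac{\pi}{3\sqrt3}.
\end{equation}
To six places, $\tau=0.604600$ and $q:=e^{-\tau}=0.546293$. We show that if $y$ does not tend to $0$, then it yields a nonconstant periodic solution with values in $[-\frac13,\frac12]$ and period at most $8\tau$. We also show that no such solution exists.

\begin{lemma}\label{first}
The solution $y$ has a first turning point, and $y>-\frac13$ everywhere.
\end{lemma}

\begin{proof}
The function $w=1-y$ solves $w'(t)=w(t)-w(t-\tau)^2$. By (F1), $w=O(e^{3t/4})$ at $-\infty$. So $(e^{-t}w)'$ is negative and integrable there, and $e^{-t}w$ has a finite positive limit. With $\sigma$ a suitable multiple of $e^t$, we can write $w=W(\sigma)=\sigma\Psi(\sigma)/q^2$, where
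\[
\Psi'(\sigma)=-\Psi(q\sigma)^2,\qquad\Psi(0)=1.
\]
(This form of the equation occurs in Drmota's work on search trees \cite{Dr}.) Let $\sigma_*\le\infty$ correspond to the end of the first lap. Up to $\sigma_*$ we have $\Psi>0$, and repeated differentiation gives $(-1)^n\Psi^{(n)}\ge0$. Hence the Taylor polynomials $S_n=\sum_{i\le n}(-1)^i\gamma_i\sigma^i$ bound $\Psi$ there, from above for even $n$ and from below for odd $n$. The recursion $(n+1)\gamma_{n+1}=q^n\sum_i\gamma_i\gamma_{n-i}$ gives $\gamma_0=\gamma_1=1$ and, to six places,
\[
(\gamma_2,\ldots,\gamma_6)=(0.546293,\ 0.208168,\ 0.061501,\ 0.014923,\ 0.003084).
\]
If $\sigma_*>1.16$, then $S_6$ and $S_5$ give $W(1.16)<1.313$ and $W(1.16q)>1.148$. Then $\sigma W'(\sigma)=W(\sigma)-W(q\sigma)^2$ is negative at $1.16$, a contradiction. So $\sigma_*\le1.16$. The polynomial $\sigma S_4(\sigma)/q^2$ increases on $[0,1.16q]$ to a value below $1.153$. Thus
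\[
1-e_1=W(\sigma_*)=W(q\sigma_*)^2<1.153^2<\tfrac43.
\]
By \eqref{spiral}, $y\ge e_1$ everywhere.
\end{proof}

\begin{lemma}\label{hump}
Let $z$ be a zero of $y$ on a lap other than the first. If $y'(z)<0$, the next zero occurs before $z+3.4\tau$. If $y'(z)>0$, it occurs before $z+4.6\tau$, and $y<\frac12$ in between.
\end{lemma}

\begin{proof}
Take $z=0$, and let the lap start at time $t_j$. Until time $0$, $|f(y(t-\tau))|\le|f(e_j)|$ on this lap. Comparison with $u'=u-f(e_j)$ gives
\[
-t_j\ge\log\frac{2-e_j}{1-e_j}\ge\log\frac74>0.9\tau .
\]
Here we used that $f(y(t_j-\tau))=e_j$, so that $y$ has the sign of $e_j$ on all of $[t_j-\tau,0)$.

Put $Z(x)=\pm e^{-\tau x}y(\tau x)$, with the sign of $y'(0)$. On $[0,1]$,
\begin{equation}\label{Z}
Z'(x)=\tau e^{-\tau x}|f(y(\tau x-\tau))|.
\end{equation}
Thus $Z$ increases on $[0,1]$ and is concave on $[0.1,1]$. It follows that $\int_0^1Z\ge0.45Z(1)$.

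Set $(\rho,l)=(0.66,3.4)$ if $y'(0)<0$, and $(\rho,l)=(0.495,4.6)$ if $y'(0)>0$. Let $\bar x\le l$ be maximal such that $0\ne y(\tau x)<\frac12$ for $0<x<\bar x$. Since $f(u)/u=2-u$ and $\tau q>0.33$, we have $Z'(x)\le-\rho Z(x-1)$ for $1\le x\le\bar x$.

The fundamental solution of $P'(x)=-\rho P(x-1)$ vanishes for $x<0$ and is otherwise
\[
P(x)=\sum_{0\le n\le x}(-\rho)^n(x-n)^n/n!.
\]
It is positive on $[0,2]$, and it is nonincreasing on $[0,x_0+1]$, where $x_0$ is its first positive zero. Direct evaluation gives
\[
\begin{array}{llll}
\rho=0.66:&0<P(2.4)<0.111,&P(3.4)<-0.160;&\\
\rho=0.495:&0<P(3.6)<0.023,&P(4.6)<-0.036,&P(3)>0.
\end{array}
\]
So $P>0$ on $[0,l-1]$, and variation of constants yields
\begin{equation}\label{voc}
Z(x)\le\int_0^1P(x-s)Z'(s)\,ds\qquad(0\le x\le\bar x).
\end{equation}

Suppose that $y'(0)>0$. The derivative of $e^{\tau x}P(x)$ has the sign of $\tau P(x)-\rho P(x-1)$. On $[0,2]$ this changes sign only at $x_1=1+1/\rho-1/\tau$. On $[2,l]$ it is negative, because $P(x)\le(1-\rho)P(x-1)$ there. Hence $e^{\tau x}P(x)\le(\rho/\tau)e^{\tau x_1}<1.875$ on $[0,l]$. Lemma \ref{first} gives $y'\le y+\frac79$ for $t\le0$, so $|y(-s)|\le\frac79(1-e^{-s})$ for $0\le s\le\tau$. Consequently
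\[
\int_{-\tau}^0|f(y)|\le\tfrac{14}9(\tau-1+q)+\tfrac{49}{81}\Big(\tau-2(1-q)+\frac{1-q^2}2\Big)<0.264.
\]
By \eqref{Z} and \eqref{voc}, $y<1.875\cdot0.264<\frac12$ on $[0,\tau\bar x]$.

In both cases it remains to exclude $\bar x=l$. Integrate \eqref{voc} by parts, and apply Chebyshev's integral inequality to the nondecreasing functions $Z(s)$ and $P(l-1-s)$. Since $\rho\int_0^1P(l-1-s)\,ds=P(l-1)-P(l)$, we would get
\begin{align*}
Z(l)&\le P(l-1)Z(1)-\rho\int_0^1P(l-1-s)Z(s)\,ds\\
&\le\big(0.55P(l-1)+0.45P(l)\big)Z(1)<0.
\end{align*}
This contradicts $Z\ge0$ on $[0,\bar x]$.
\end{proof}

The idea of the next proof is that an oscillation raises the mean of a periodic solution. This moves the effective slope of $f$ away from its critical value $2$, by more than the higher harmonics can compensate.

\begin{proposition}\label{noper}
The only solution $Y$ of \eqref{y} with values in $[-\frac13,\frac12]$ and a period $T\le8\tau$ is $Y=0$.
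\end{proposition}

\begin{proof}
Suppose that $Y\ne0$. Let $\mu$ be its mean, let $v=Y-\mu$, and let $V$ be the mean of $v^2$. Averaging \eqref{y} shows that $Y^2$ also has mean $\mu$. Averaging $(Y+\frac13)(\frac12-Y)\ge0$ then gives $\mu\le\frac15$. With $K=2-2\mu$, we have
\[
0<\mu\le\tfrac15,\qquad0<V=\mu(1-\mu)=\tfrac14K(2-K)\le\tfrac4{25},\qquad|v|\le\tfrac8{15}.
\]
Expand $v=\sum_{n\ne0}v_ne^{in\omega t}$, where $\omega=2\pi/T\ge3\sqrt3/4$. Equation \eqref{y} becomes
\begin{equation}\label{fourier}
(m(n\omega)-K)v_n=-(v^2)_n\quad(n\ne0),\qquad m(\xi)=(1-i\xi)e^{i\xi\tau}.
\end{equation}
Put $d_n=|m(n\omega)-K|$. We claim that
\begin{equation}\label{d}
d_1>V,\qquad d_2\ge1.16+\mu,\qquad d_n\ge3.46\quad(n\ge3).
\end{equation}

Write $m=re^{i\vartheta}$, with $r=\sqrt{1+\xi^2}$ and $\vartheta=\xi\tau-\arctan\xi$. Both increase for $\xi\ge3\sqrt3/4$, and $(r,\vartheta)=(2,0)$ at $\xi=\sqrt3$. We have
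\[
|m-K|^2=(r-K)^2+4rK\sin^2(\vartheta/2).
\]
So $|m-K|$ increases for $\xi\ge\sqrt3$ as long as $\vartheta\le\pi$. When $\vartheta>\pi$ we have $\xi>6$ and $|m-K|>4$. The last two bounds in \eqref{d} now follow from
\[
m(3\sqrt3/2)=3\sqrt3/2+i,\qquad\Im m(9\sqrt3/4)=(1+9\sqrt3/4)/\sqrt2>3.46.
\]
If $\omega\ge\sqrt3$, then $d_1\ge2-K>V$. On $[3\sqrt3/4,\sqrt3]$ the derivative
\[
\frac{d\vartheta}{dr}=\frac{\tau r^2-1}{r^2-1}\cdot\frac\xi r
\]
is a product of positive increasing factors, so $\vartheta$ is convex in $r$. At the left endpoint, $r=1.6393\ldots$ and $\vartheta=-0.1293\ldots$. Hence $0.355(2-r)\le|\vartheta|\le0.13$ on this interval, which gives $4r\sin^2(\vartheta/2)\ge\frac15(2-r)^2$. For such $\omega$,
\[
d_1^2\ge(r-K)^2+\frac K5(2-r)^2\ge\frac{K}{5+K}(2-K)^2>V^2,
\]
since $K(5+K)<16$. This proves \eqref{d}.

Let $A_n=|v_n|$ and $R=(\sum_{n\ge3}A_n^2)^{1/2}$, so that $A_1^2+A_2^2+R^2=V/2$ and $A_1<0.283$. Let $u=2\Re(v_1e^{i\omega t})$. Then $|v+u|\le\frac8{15}+2A_1<1.1$. For $n\ge3$, the functions $v^2$ and $(v+u)(v-u)$ have the same $n$th coefficient. Parseval's identity and \eqref{fourier} give $3.46R\le1.1(A_2^2+R^2)^{1/2}$, and so
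\[
R\le0.34A_2 .
\]
The equation for $n=2$ gives
\[
d_2A_2\le A_1^2+2\sum_{n\ge1}A_nA_{n+2}\le A_1^2+\sqrt{2V}R\le A_1^2+(\mu+0.06)A_2,
\]
because $0.34\sqrt{2\mu}\le\mu+0.06$. Thus $A_2\le A_1^2/1.1\le0.26A_1$. In particular $A_1>0$, since $V>0$. Finally, the equation for $n=1$ gives
\begin{align*}
d_1A_1\le2\sum_{n\ge1}A_nA_{n+1}&\le2A_1A_2+2R(A_2^2+R^2)^{1/2}\\
&\le2A_2(A_1+0.36A_2)\le2.2A_1A_2\le2A_1^3\le VA_1 .
\end{align*}
This contradicts $d_1>V$.
\end{proof}

\begin{proof}[Proof of part 4 of Theorem \ref{main}]
Suppose that $y$ does not tend to $0$. By \eqref{signs}, a lap that did not cross $0$ would have no turning point at its end, and would converge to $0$. So every lap crosses $0$. Lemmas \ref{first} and \ref{hump} show inductively that there are infinitely many laps, and that $-\frac13<y<\frac12$ after $t_1$. The zeros of $y$ interlace the turning points, and from the second zero on, alternate zeros are at most $8\tau$ apart. The gaps $t_{2j+2}-t_{2j}$ are therefore bounded and have a limit point $T\in[2\tau,8\tau]$.

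The segment $y_{t_{2j}}$ lies on $L_{2j}$ and starts at the level $1-\sqrt{1-e_{2j}}$. By \eqref{spiral}, the next such segment starts lower and is slower at each common level, so it stays lower. These segments thus decrease pointwise, and by equicontinuity they converge uniformly to some $\psi$. By continuous dependence, the solution starting from $\psi$ has period $T$ and values in $[-\frac13,\frac12]$. Proposition \ref{noper} gives $\psi=0$. Since the gaps are bounded, continuous dependence now gives $y(t)\to0$, a contradiction. Hence $b\in\U$.
\end{proof}

\section{An example in which $\U$ is disconnected}\label{example}

We prove Theorem \ref{main2} by inserting a negative equilibrium into the clock model without disturbing one of its fronts. The continuous function $c\mapsto\inf\phi_c$ will then be unable to pass the level of this equilibrium.

Let $g(s_0,s_1)=-s_0+f(s_1)$ with $f(u)=2u-u^2$. By \cite{HK}, $1/c_m$ is the smaller root of $2\tau e^{-\tau}=1/e$, and $c_m>4$. For $4\le c<c_m$, Myshkis's criterion shows that the front has infinitely many turning points. By Lemma \ref{cont} we can fix such a speed $c_1$ with $\delta:=-e_1\le\frac1{10}$. Let $\tau=1/c_1\le\frac14$ and $y(t)=\phi_{c_1}(c_1t)$.

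The factor multiplying $A$ in Lemma \ref{over} is less than $0.38$. Hence
\[
e_2\le0.38(2\delta+\delta^2)\le0.8\delta,\qquad|e_3|\le0.38\cdot2e_2<0.61\delta.
\]
Comparison with $u'=u-f(e_1)$ gives
\[
y(t_1+\tau)\le-\delta\big(2+\delta-(1+\delta)e^{1/4}\big)<-0.68\delta.
\]
By \eqref{spiral}, $y$ takes the value $s_*=-2\delta/3$ exactly twice. Let $s^*\in(s_*,0)$ solve $f(s^*)=s_*$. At the first passage $y'<0$, so the delayed value exceeds $s^*$. The second passage is on $L_2$ after time $t_1+\tau$, so the delayed value is less than $s_*$. The compact set
\[
\Gamma=\overline{\{(y(t),y(t-\tau)):t\in\R\}}
\]
therefore misses the segment $\{s_*\}\times[s_*,s^*]$.

Choose an open rectangle in the negative quadrant that contains this segment and misses $\Gamma$. Let $\Theta$ be the time-one map of a smooth vector field parallel to the $s_1$-axis and compactly supported in the rectangle, chosen so that $\Theta(s_*,s_*)=(s_*,s^*)$. Put $\tilde g=g\circ\Theta$. Then $\tilde g$ satisfies (G1), (H1.1) and (H1.2), has the same value of $b$, and satisfies $\tilde g(s_*,s_*)=0$. The clock fronts of speeds $c_1$ and $c_m$ are also fronts for $\tilde g$.

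Suppose that $[c_1,c_m]\subset\U$ for $\tilde g$. By Lemma \ref{cont}, $\inf\phi_c$ varies continuously from $-\delta$ to $0$ on this interval. So some front has minimum value $s_*$. At the first point $x$ where this value is attained, $s_*<\phi_c(x-1)<1$. Then (H1.1) gives
\[
0=-c\phi_c'(x)=\tilde g(s_*,\phi_c(x-1))>\tilde g(s_*,s_*)=0.
\]
This contradiction proves Theorem \ref{main2}.

\end{document}
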